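\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\Tan}{\mathsf{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of the limit laws for random coverage from within
and for Johnson-Mehl cover times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Place balls with small independent random radii at the points of a
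high-intensity Poisson process in a compact set $A\subset\R^d$, $d \geq 2$.
Penrose and Higgs found the limiting probability that the balls cover $A$ at
least $k$ times, when $A$ is a polygon or has a $C^2$ boundary, and deduced
the limit law of the Johnson-Mehl cover time of $A$. We give a short
self-contained proof of these theorems. It counts lowest uncovered points
directly on $\partial A$ and in the interior, by a first moment formula and
dominated convergence. It uses neither the Hall-Janson coverage theorem nor
any approximation of $A$ by polytopes. The proof needs only a $C^{1,1}$
boundary, which confirms a conjecture of Penrose and Higgs.
\end{abstract}

\section{Introduction}

In the \emph{restricted Johnson-Mehl (J-M) model} on a compact set
$A\subset\R^d$, seeds are born at the points of a homogeneous Poisson process
in $A\times[0,\infty)$, and from the moment of its birth each seed is the
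centre of a ball growing at unit speed. The \emph{cover time} is the first
moment at which these balls cover $A$. At any fixed time the balls form a
\emph{restricted spherical Poisson Boolean model (SPBM)}: the centres are a
Poisson process in $A$ and the radii are independent and identically
distributed. So the law of the cover time is known once we know the
probability that a restricted SPBM covers $A$.

If centres outside $A$ are allowed too, the limiting coverage probability is
given by a theorem of Hall \cite{Hall} and Janson \cite{Janson}, and the limit
law of the cover time is due to Chiu \cite{Chiu}. Discarding those centres
changes the answer, because a point of $\partial A$ then lies in only half as
many balls on average. The limit for the restricted SPBM was found by Penrose
\cite{P23} for equal radii, and by Penrose and Higgs \cite{PH} for random
radii and hence for the J-M model.

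The proof in \cite{PH} takes the Hall-Janson theorem as its starting point and
runs through more than twenty lemmas. It treats a half-space first. It then
approximates $\partial A$, chart by chart, by a triangulated surface, cuts the
Poisson process near that surface into blocks, reassembles the blocks into a
flat slab, and bounds the error made at each step. The extension to manifolds
by Penrose and Yang \cite{PYman}, which is for equal radii, also reassembles
blocks and appeals to the known flat case.

Here we prove the theorems of \cite{PH} on the restricted models directly,
without assuming any result about coverage. We represent each uncovered region
by its lowest point. This device is not new: compare Janson \cite{Janson}, the
clumping heuristic of Aldous \cite{Aldous}, and \cite[Section 4.2]{PH}. The
closest argument to ours is that of Penrose and Yang \cite{PYrate}, who obtain
a rate of convergence for the unrestricted SPBM by counting local minima of
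the uncovered set in small boxes. The longest step there is a second moment
bound for nearby pairs of minima, and their theorem assumes a finite
$(2d-2)$-th moment of the radii. Reani and Bobrowski \cite{RB} count critical
points instead, for equal radii on a torus, and also need a long second moment
calculation.

Two observations make our proof short. First, the balls that meet at a local
minimum themselves cover all lower points nearby. This replaces the second
moment calculation, and it works as well on a curved surface as in $\R^d$.
Second, moving a point straight to $\partial A$ takes it further from all the
centres, apart from those in a very thin layer. This reduces coverage near
$\partial A$ to coverage of $\partial A$ itself.

\section{Statement of results}

Fix $d\geq2$. We assume throughout that $A\subset\R^d$ is nonempty, compact
and equal to the closure of its interior $A^o$, and that one of the following
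holds:
\begin{itemize}
\item $\partial A\in C^{1,1}$, that is, $\partial A$ is locally a rotated
graph of a function with Lipschitz gradient (this includes
$\partial A\in C^2$);
\item $d=2$ and $A$ is polygonal.
\end{itemize}
Let $B(x,t)$ be the closed Euclidean ball with centre $x$ and radius $t$. We
write $|D|$ for the volume of $D\subset \R^d$, except that $|\partial A|$ is
the surface measure of $\partial A$. Let $\omega_j=\pi^{j/2}/\Gamma(1+j/2)$ be
the volume of the unit ball in $\R^j$. For $k\in\N$ put
\begin{align}
c'_d&:=\omega_{d-1}^d\,(4d)^{1-d}
 \big(2(d-1)/\omega_d\big)^{d(d-1)/(d+1)},\label{e:cd}\\
c_{d,k}&:=\omega_{d-1}^d\,\omega_d^{2-d-1/d}\,2^{-d+1/d}\,
 (1-1/d)^{d+k-3+1/d}/(k-1)!.\label{e:cdk}
\end{align}
These are the constants of \cite{PH} in a shorter form; see Appendix
\ref{a:const}. In particular $c'_2=(2\pi^2)^{-1/3}$ and
$c_{2,k}=\pi^{-1/2}2^{1-k}/(k-1)!$.

\subsection{Results for the Johnson-Mehl model}

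Take a Poisson process of intensity $\rho$ in $A\times[0,\infty)$. Let
$T_\rho$ be the least $t$ such that the balls $B(x,t-s)$, taken over its
points $(x,s)$ with $s\leq t$, cover $A$. Let $\tau_L$ be the same quantity
for the dilated set $LA$ and intensity $1$.

\begin{theo}[Cover times; Theorems 2.2 and 2.3 of \cite{PH}]\label{t:JM}
Let $\beta\in\R$. As $\rho\to\infty$ and as $L\to\infty$ respectively, both
\[
\Pr\big[\omega_d\rho T_\rho^{d+1}-2(d-1)\log\rho-2d(d-1)\log\log\rho
\leq\beta\big]
\]
and
\[
\Pr\big[\omega_d\tau_L^{d+1}-2(d^2-1)\log L
-2d(d-1)(\log\log L+\log(d+1))\leq\beta\big]
\]
converge to
\[
\exp\big(-c'_d|\partial A|e^{-\beta/(2d+2)}
-\one_{\{d=2\}}(4\pi)^{-1/3}|A|e^{-\beta/3}\big).
\]
\end{theo}

\subsection{Results for the spherical Poisson Boolean model}

Fix $k\in\N$ and a random variable $Y\geq0$, with law $\mu$, such that
$0<\E[Y^{d+\eps}]<\infty$ for some $\eps>0$. Given real $n,r>0$, take a
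Poisson process in $A\times[0,\infty)$ with intensity measure
$n\,dp\,\mu(ds)$. Let $Z(n,r)$ be the set of locations lying in $B(p,rs)$ for
at least $k$ of its points $(p,s)$.

\begin{theo}[Coverage; Theorems 2.9 and 2.10 of \cite{PH}]\label{t:SPBM}
Let $\beta\in\R$, and suppose that as $n\to\infty$,
\begin{equation}\label{e:rn}
n\omega_dr_n^d\,\E[Y^d]-(2-2/d)\log n-2(d+k-3+1/d)\log\log n\to\beta.
\end{equation}
Then $\Pr[A\subset Z(n,r_n)]$ converges to
\[
\exp\Big(-c_{d,k}\frac{(\E[Y^{d-1}])^{d-1}}{(\E[Y^d])^{d-2+1/d}}
|\partial A|e^{-\beta/2}
-\one_{\{d=2,\,k=1\}}\frac{(\E[Y])^2}{\E[Y^2]}|A|e^{-\beta}\Big).
\]
\end{theo}

Both theorems are special cases of one statement. Put
$a:=n\omega_dr^d\,\E[Y^d]$, $\theta_d:=1$ and $\theta_{d-1}:=1/2$. For
$m\in\{d-1,d\}$ define
\begin{equation}\label{e:lambda}
\lambda_m:=\omega_m\Big(\frac{\theta_m\omega_{d-1}}{2}\,
nr^{d-1}\E[Y^{d-1}]\Big)^m\,
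\frac{(\theta_ma)^{k-1}e^{-\theta_ma}}{(k-1)!}.
\end{equation}
One should think of $\lambda_{d-1}$ as the number of holes per unit area of
$\partial A$, and of $\lambda_d$ as the number per unit volume of the
interior.

\begin{prop}\label{p:main}
Consider a sequence of pairs $(n,r)$ along which $n\to\infty$,
$nr^d=\Theta(\log n)$, and $\lambda_{d-1},\lambda_d$ have finite limits. Then
\[
\Pr[A\subset Z(n,r)]\to e^{-\Lambda},\qquad\text{where }
\Lambda:=\lim\,(\lambda_{d-1}|\partial A|+\lambda_d|A|).
\]
\end{prop}

\begin{remk}
In the smooth case, \cite{PH} assumes $\partial A\in C^2$, and
\cite[Remark 2.13]{PH} conjectures that $C^{1,1}$ is enough. Our other
hypotheses are the same as theirs. Unlike \cite{PYrate}, we obtain no rate of
convergence.
\end{remk}

\subsection{Strategy of proof}

Section \ref{s:deduce} derives the theorems from Proposition \ref{p:main} by
substitution, and Section \ref{s:main} proves the proposition in three steps.
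In Section \ref{ss:layer} a union bound shows that, with high probability, any
failure of coverage is visible on $\partial A$ or deep inside $A$. In Section
\ref{ss:pits} we show that a lowest uncovered point of either set is a corner
of a particular kind, which we call a pit. One integral formula shows both
that the mean number of pits tends to $\Lambda$ and that pits are rarely close
together. Distant pits are independent, and in Section \ref{ss:end} we
conclude that the probability of having no pit tends to $e^{-\Lambda}$.

\section{Proof of Theorems \ref{t:JM} and \ref{t:SPBM}}\label{s:deduce}

\begin{proof}[Proof of Theorem \ref{t:JM}]
We pass to the SPBM as in \cite[Section 3]{PH}. For large $\rho$ define $t$ by
$\omega_d\rho t^{d+1}=2(d-1)\log\rho+2d(d-1)\log\log\rho+\beta$. The seeds
born by time $t$ form a Poisson process of intensity $\rho t$ in $A$, and
their ages are independent and uniform on $[0,t]$. So
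$\Pr[T_\rho\leq t]=\Pr[A\subset Z(n,r)]$ with $n=\rho t$, $r=t$, $k=1$ and $Y$
uniform on $[0,1]$. Here $nr^d=\Theta(\log n)$, $\E[Y^{d-1}]=1/d$ and
$\E[Y^d]=1/(d+1)$. With $b:=(\rho(\log\rho)^d)^{1/(d+1)}$ we have
\[
e^{-a/2}=b^{1-d}e^{-\beta/(2d+2)},\qquad
nr^{d-1}\sim\big(2(d-1)/\omega_d\big)^{d/(d+1)}\,b.
\]
Hence $\lambda_{d-1}\to c'_de^{-\beta/(2d+2)}$. Also $\lambda_d=O(b^{2-d})$,
which tends to zero if $d\geq3$, while if $d=2$ then
$\lambda_2\to(\pi/4)(2/\pi)^{4/3}e^{-\beta/3}=(4\pi)^{-1/3}e^{-\beta/3}$.
Proposition \ref{p:main} gives the first limit. Dilating space and time by $L$
shows that $\tau_L$ has the law of $LT_\rho$ with $\rho=L^{d+1}$, and this
gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:SPBM}]
By \eqref{e:rn}, with $r=r_n$ we have $a\sim(2-2/d)\log n$ and
\[
e^{-a/2}\sim\frac{e^{-\beta/2}}{n^{1-1/d}(\log n)^{d+k-3+1/d}},\qquad
nr^{d-1}\sim n^{1/d}\Big(\frac{(2-2/d)\log n}{\omega_d\E[Y^d]}\Big)^{1-1/d}.
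\]
Hence
$\lambda_{d-1}\to c_{d,k}(\E[Y^{d-1}])^{d-1}(\E[Y^d])^{2-d-1/d}e^{-\beta/2}$.
If $d\geq3$ then $\lambda_d=n^{-1+2/d+o(1)}\to0$. If $d=2$ then
\[
\lambda_2\sim\frac{(\E[Y])^2}{\E[Y^2]}\,
\frac{e^{-\beta}(\log n)^{1-k}}{(k-1)!}.
\]
Now apply Proposition \ref{p:main}.
\end{proof}

\section{Proof of Proposition \ref{p:main}}\label{s:main}

Throughout, $n$ is large and $m\in\{d-1,d\}$. The positive constants $c,C$ may
change from line to line. They depend only on $A$, $k$, $\mu$, $\eps$ and the
given sequence of pairs $(n,r)$.

\subsection{Preliminaries}

Put
\[
\ell:=nr^d,\qquad \sigma:=\ell^{2/\eps},\qquad
\delta:=r/\ell=(nr^{d-1})^{-1},\qquad R:=6d\,\sigma r.
\]
We shall truncate the marks at $\sigma$. Then $\delta$ is the size of a
typical hole, and $R$ exceeds the range of dependence. Since
$\ell=\Theta(\log n)$, the lengths $\delta\ll r\ll R$ all equal $n^{-1/d}$ up
to powers of $\log n$. In particular
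\[
R/\delta\leq\ell^C,\qquad R^2=o(\delta),\qquad \ell^2R\to0,\qquad
nR^{d+1}\to0.
\]
The moment condition gives
\begin{equation}\label{e:tail}
\ell\,\E[Y^d\one_{\{Y>\sigma\}}]\leq\ell\sigma^{-\eps}\,\E[Y^{d+\eps}]\to0.
\end{equation}

A \emph{grain} is an open ball with centre $p\in A$ and radius $rs$, where
$0<s\leq\sigma$. The \emph{mass} of a set of grains is its measure under
$n\,dp\,\mu(ds)$. Let $\eta$ be the Poisson process of grains given by our
Poisson points with marks in $(0,\sigma]$. The \emph{vacant set} $V$ consists
of the points of $A$ lying in fewer than $k$ grains of $\eta$. It is compact.
The truncation argument in the next proof is that of \cite[Lemma 4.2]{PH}.

\begin{lemm}[Truncation]\label{l:trunc}
It suffices to show that $\Pr[V=\emptyset]\to e^{-\Lambda}$ under the
hypotheses of Proposition \ref{p:main}.
\end{lemm}

\begin{proof}
Define $\sigma'$ and $V'$ like $\sigma$ and $V$, from the same Poisson points
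but with $(1+1/n)r$ in place of $r$. This changes $a$ by $o(1)$, so it
preserves the hypotheses and the value of $\Lambda$. Condition on the points
with marks in $(0,\sigma']$, and suppose $V'$ contains a point $x$. Fewer than
$k$ of the corresponding closed balls $B(p,rs)$ contain $x$. By \eqref{e:tail}
the probability that any of the remaining balls contains $x$ is $o(1)$,
uniformly in $x$. Thus
$\Pr[V=\emptyset]\leq\Pr[A\subset Z(n,r)]\leq\Pr[V'=\emptyset]+o(1)$.
\end{proof}

Next we record what we need about $\partial A$. For $x\in A$ let $\bar x$ be a
nearest point of $\partial A$, and put $h(x):=\|x-\bar x\|$. Let $\nu_z$ be
the inward unit normal at $z\in\partial A$. If $A$ is polygonal, call $x\in A$
\emph{regular} if it is further than $C_0R$ from every vertex, where $C_0$ is
a large constant depending on the angles of $A$. If $\partial A\in C^{1,1}$,
call every point of $A$ regular.

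There is a constant $K$ with the following property. Let $x$ be regular with
$h(x)\leq R$, and let $z=\bar x$. Then $x=z+h(x)\nu_z$, and in orthonormal
coordinates with origin $z$ and last axis $\nu_z$,
\begin{equation}\label{e:graph}
A\cap B(z,2R)=\{(v,t):t\geq g(v)\}\cap B(z,2R),\qquad
g(0)=0,\quad\|\nabla g(v)\|\leq K\|v\|,
\end{equation}
for some $C^1$ function $g$. For a polygon, $g=0$. In the $C^{1,1}$ case this
is the definition, made uniform by compactness; $A$ occupies exactly one side
of the graph because $A=\overline{A^o}$. It follows that
$|g(v)|\leq K\|v\|^2$, that $\|\nu_y-\nu_z\|\leq K\|y-z\|$ for
$y\in\partial A\cap B(z,R)$, and that the half-space
$H_z:=\{p:\ip{p-z}{\nu_z}\geq0\}$ satisfies
\begin{equation}\label{e:flat}
n\,|(A\triangle H_z)\cap B(z,2R)|\leq CnR^{d+1}\to0.
\end{equation}

Let $M(x)$ be the mass of the grains containing $x$.

\begin{lemm}[Mass estimates]\label{l:mass}
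The following hold uniformly in $x\in A$.
\begin{enumerate}
\item[(a)] For $0<t\leq r$, the grains whose boundaries meet $B(x,t)$ have
mass at most $Ct/\delta$.
\item[(b)] If $h(x)>R$ then $M(x)=a+o(1)$. If $x\in\partial A$ is regular then
$M(x)=a/2+o(1)$.
\item[(c)] If $x$ is regular and $h(x)\leq R$ then
$M(x)\geq a/2+c\min(h(x),r)/\delta-o(1)$.
\item[(d)] $c\ell\leq M(x)\leq a$.
\end{enumerate}
\end{lemm}

\begin{proof}
The mass in (a) is at most
$n\omega_d\E[(rY+t)^d-(rY-t)_+^d]\leq Cntr^{d-1}$. For the rest we use
$M(x)=n\int_{(0,\sigma]}|B(x,rs)\cap A|\,\mu(ds)$. With \eqref{e:tail} this
gives the first part of (b). If $x$ is regular and $h(x)\leq R$, then by
\eqref{e:flat} we may replace $A$ by $H_{\bar x}$ at a cost of $o(1)$. The set
$B(x,rs)\cap H_{\bar x}$ is a half-ball if $h(x)=0$, which completes (b). In
general it contains a half-ball together with a cone on the other side of the
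same base, of height $\min(h(x),rs)\geq\min(h(x),r)\min(1,s)$. This gives (c).
In (d) the upper bound is clear. The lower bound follows from (b) and (c) in
the $C^{1,1}$ case, and holds for a polygon because it is a finite union of
nondegenerate triangles.
\end{proof}

Let $G_x$ be the event that fewer than $k$ grains of $\eta$ contain the whole
of $B(x,\delta)$. By Lemma \ref{l:mass}(a), the number of such grains is
Poisson with mean between $M(x)-C$ and $a$. Hence
\begin{equation}\label{e:net}
\Pr[V\cap B(x,\delta)\neq\emptyset]\leq\Pr[G_x]\leq C\ell^{k-1}e^{-M(x)}.
\end{equation}
Since $\lambda_{d-1}$ is bounded, $\ell^{k-1}e^{-a/2}\leq C\delta^{d-1}$. So
for regular $x$ with $h(x)\leq R$,
\begin{equation}\label{e:net2}
\Pr[G_x]\leq C\delta^{d-1}\exp\big(-c\min(h(x),r)/\delta\big).
\end{equation}
We shall sum these bounds over nets. A \emph{net} of $D\subset A$ is a maximal
subset of $D$ whose points are more than $\delta$ apart, so the balls of
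radius $\delta$ around its points cover $D$. By comparing volumes, a net has
at most $\ell^C$ points if $D$ has diameter $O(R)$, and at most
$Ct\delta^{-d}$ points if $D\subset\{h\leq t\}$ with $\delta\leq t\leq R$.

\subsection{Coverage near the boundary}\label{ss:layer}

For $x\in\partial A$ other than a vertex, let $\Tan_x:=\nu_x^\perp$ be the
tangent space. For $x\in A^o$ let $\Tan_x:=\R^d$. Let $P_x$ be the orthogonal
projection onto $\Tan_x$. Fix a unit vector $\xi$ such that
$\{x\in\partial A:P_x\xi=0\}$ has zero surface measure. This is possible
because non-parallel choices of $\xi$ give disjoint sets. We call
$\ip{x}{\xi}$ the \emph{height} of $x$, and the words `lower' and `lowest'
refer to it. Define the relatively open subsets
\[
S_{d-1}:=\{x\in\partial A:x\text{ is regular and }\|P_x\xi\|>1/\ell\},\qquad
S_d:=\{x\in A:h(x)>R\}
\]
of $\partial A$ and $A^o$. The next lemma shows that only these two sets
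matter.

\begin{lemm}[Reduction to $S_{d-1}$ and $S_d$]\label{l:layer}
With probability tending to $1$, either $V=\emptyset$ or one of the sets
$V\cap S_{d-1}$, $V\cap S_d$ is nonempty and compact.
\end{lemm}

\begin{proof}
Put $w:=\ell^{1/4}\delta$. It suffices to show that each of the following
holds with probability tending to $1$:
\begin{enumerate}
\item[(i)] all points of $V$ are regular, and $V\cap\partial A\subset S_{d-1}$;
\item[(ii)] no $y\in V$ has $w<h(y)\leq R$;
\item[(iii)] if some $y\in V$ has $h(y)\leq w$, then
$V\cap\partial A\neq\emptyset$.
\end{enumerate}
Indeed, (i) and (ii) make both sets compact, and by (i)--(iii) one of them is
nonempty if $V$ is.

(i) By \eqref{e:net} and Lemma \ref{l:mass}(d), $V$ contains a non-regular
point with probability at most $\ell^Ce^{-c\ell}\to0$. From now on we consider
only regular points. Take a net $X$ of the regular points of
$\partial A\setminus S_{d-1}$. The sets $\partial A\cap B(x,\delta/2)$,
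$x\in X$, are disjoint and each has surface measure at least $c\delta^{d-1}$.
They lie in $\{y\in\partial A:\|P_y\xi\|\leq2/\ell\}$, whose measure tends to
zero by the choice of $\xi$. So $X$ has $o(\delta^{1-d})$ points, and
\eqref{e:net2} completes (i).

(ii) By \eqref{e:net2}, the probability that there is such a regular $y$ is at
most $CR\delta^{-d}\cdot\delta^{d-1}\exp(-c\ell^{1/4})\to0$.

(iii) Take a net $X$ of the regular points with $h\leq w$. Suppose that
$y\in V$ is regular and $h(y)\leq w$, but $\bar y\notin V$. Choose $x\in X$
within distance $\delta$ of $y$. Then $G_x$ occurs. Also some grain of $\eta$,
with centre $p$ and radius $rs$ say, contains $\bar y$ but not $y$. Thus $p$
is closer to $\bar y$ than to $y=\bar y+h(y)\nu_{\bar y}$. Since also
$p\in A$,
\[
-w\leq-KR^2\leq\ip{p-\bar y}{\nu_{\bar y}}\leq h(y)/2\leq w.
\]
Now $y,\bar y\in B(x,2w)$ and $\|\nu_{\bar y}-\nu_{\bar x}\|\leq3Kw$. So this
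grain belongs to the set $\mathcal F_x$ of grains that do not contain
$B(x,\delta)$ and satisfy
\[
\big|\|p-x\|-rs\big|\leq2w,\qquad|\ip{p-x}{\nu_{\bar x}}|\leq4w.
\]
For such a grain, the component of $p-x$ orthogonal to $\nu_{\bar x}$ has
length within $6w$ of $rs$. Hence $\mathcal F_x$ has mass at most
$Cnw^2\E[(rY+w)^{d-2}]\leq C\ell^{-1/2}$. The events $G_x$ and
$\{\eta\cap\mathcal F_x\neq\emptyset\}$ concern disjoint sets of grains, so
they are independent. By \eqref{e:net2}, the probability that both occur for
some $x\in X$ is at most
$Cw\delta^{-d}\cdot\delta^{d-1}\cdot\ell^{-1/2}=C\ell^{-1/4}$.
\end{proof}

\subsection{Counting lowest points}\label{ss:pits}

Given a list $\bu=(u_1,\ldots,u_j)$ of unit vectors, put
\[
\kappa_x(\bu):=\min_{v\in\Tan_x,\ \|v\|=1}\
\max\big(\ip{v}{\xi},\ip{v}{u_1},\ldots,\ip{v}{u_j}\big).
\]
Call $x\in V\cap S_m$ a \emph{pit} if it lies on the boundaries of exactly $m$
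grains of $\eta$, and their inward unit normals $\bu$ at $x$ satisfy
$\kappa_x(\bu)>0$. In words, every tangent direction at $x$ leads either
upwards or into one of these grains. For $m=d$ this corresponds to the cone
condition in \cite[Section 2]{PYrate}.

\begin{lemm}[Lowest points are pits]\label{l:lowest}
Almost surely, no point of $S_m$ lies on the boundaries of more than $m$
grains of $\eta$, and any lowest point of $V\cap S_m$ is a pit.
\end{lemm}

\begin{proof}
Keep $n$ fixed and let $t\downarrow0$. We can cover $S_m$ by $O(t^{-m})$ balls
of radius $t$ centred in $S_m$. By Lemma \ref{l:mass}(a), each is met by $m+1$
grain boundaries with probability $O(t^{m+1})$. This proves the first claim.

Let $x$ be a lowest point of $V\cap S_m$. Let $\bu=(u_1,\ldots,u_j)$, where
$0\leq j\leq m$, list the inward normals of the grains with $x$ on their
boundary. It is enough to show $\kappa_x(\bu)>0$. This forces $j=m$, since
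otherwise some unit $v\in\Tan_x$ with $\ip{v}{\xi}\leq0$ is orthogonal to all
the $u_i$.

Suppose then that a unit vector $v\in\Tan_x$ has $\ip{v}{\xi}\leq0$ and
$\ip{v}{u_i}\leq0$ for all $i$. If the $i$th grain has radius $rs_i$, then for
small $t>0$ its distance from $x+tv$ is at least
\[
\sqrt{(rs_i)^2+t^2}-rs_i\geq t^2/(3rs_i)\geq4t^2/R.
\]
This leaves room to move downwards. For small $t$ there is a point
$y_t\in S_m$ within distance $2Kt^2$ of $x+tv-(t^2/R)P_x\xi$; this is trivial
if $m=d$ and follows from \eqref{e:graph} if $m=d-1$. Since $1/R+2K<4/R$, the
point $y_t$ lies in none of the $j$ grains. For small $t$ it lies in the same
other grains as $x$ does, so $y_t\in V$. But
$\ip{y_t-x}{\xi}\leq t^2(2K-\ell^{-2}R^{-1})<0$, a contradiction.
\end{proof}

We now derive the formula on which the rest of the proof depends, using two
standard identities for measurable $\phi\geq0$. The multivariate Mecke formula
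\cite[Theorem 4.4]{LP} says that the expected sum of
$\phi(B_1,\ldots,B_m,\eta)$, over ordered $m$-tuples of distinct grains of
$\eta$, is the integral of
$\E[\phi(B_1,\ldots,B_m,\eta\cup\{B_1,\ldots,B_m\})]$ with respect to the
$m$-fold product of the mass measure. The area formula
\cite[Section 3.2]{Federer} says that
$\int_{\R^j}\sum_{z\in\Phi^{-1}(p)}\phi(z)\,dp=\int\phi\,|\det D\Phi|$ for a
$C^1$ map $\Phi$ from a $j$-dimensional $C^1$ submanifold of a Euclidean space
to $\R^j$.

Let $\bbS$ be the unit sphere of $\R^d$, with surface measure $du$. Given
marks $\bs=(s_1,\ldots,s_m)$, we parametrize $m$ balls whose boundaries pass
through $x\in S_m$ by their inward normals $\bu\in\bbS^m$ at $x$. Thus $B_i$
is the open ball with centre $x+rs_iu_i$ and radius $rs_i$. Take
$\Phi(x,\bu):=(x+rs_iu_i)_{i\leq m}$, a map from $S_m\times\bbS^m$ to
$(\R^d)^m$. If we split the $i$th factor $\R^d$ as $\R u_i\oplus u_i^\perp$,
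then $D\Phi$ is block triangular. Its diagonal blocks are
$v\mapsto(\ip{v}{u_i})_{i\leq m}$ on $\Tan_x$, and multiplication by $rs_i$ on
each $u_i^\perp$. Therefore
\[
|\det D\Phi|=\Delta_x(\bu)\prod_{i=1}^m(rs_i)^{d-1},
\]
where $\Delta_x(\bu)$ is the $m$-dimensional volume of the parallelepiped
spanned by $P_xu_1,\ldots,P_xu_m$.

The $B_i$ do not contain $x$, so adding them to $\eta$ does not affect whether
$x\in V$. Since $nr^{d-1}=1/\delta$, the two identities and the first claim of
Lemma \ref{l:lowest} give, for measurable $f\geq0$,
\begin{equation}\label{e:palm}
\E\sum_{\text{pits }x\in S_m}f(x,\eta)
=\int_{S_m}\frac{\Pr[x\in V]}{\delta^m}
\int I_n\,\E\big[f(x,\eta\cup\{B_1,\ldots,B_m\})\,\big|\,x\in V\big]\,
d\Psi_x\,dx.
\end{equation}
Here $dx$ is $m$-dimensional measure, $I_n=I_n(x,\bu,\bs)$ is the indicator
that $s_i\leq\sigma$ and $x+rs_iu_i\in A$ for all $i$, and $\Psi_x$ is the
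measure on $\bbS^m\times(0,\infty)^m$ given by
\[
d\Psi_x:=\frac1{m!}\,\one\{\kappa_x(\bu)>0\}\,\Delta_x(\bu)
\prod_{i=1}^ms_i^{d-1}\,du_i\,\mu(ds_i).
\]
The measure $\Psi_x$ does not depend on $n$, and its total mass is bounded in
$x$. Moreover by Lemma \ref{l:mass}(b), uniformly in $x\in S_m$,
\begin{equation}\label{e:vac}
\frac{\Pr[x\in V]}{\delta^m}\sim
(nr^{d-1})^m\,\frac{(\theta_ma)^{k-1}e^{-\theta_ma}}{(k-1)!}.
\end{equation}
The right side is a constant multiple of $\lambda_m$, so it has a finite
limit. Hence dominated convergence applies to \eqref{e:palm} whenever
$0\leq f\leq1$. We use this twice.

\begin{lemm}[Mean number of pits]\label{l:mean}
The total number $N$ of pits satisfies $\E[N]\to\Lambda$.
\end{lemm}

\begin{proof}
Take $f=1$ in \eqref{e:palm}. Almost every point $x$ of $A$ (if $m=d$) or of
$\partial A$ (if $m=d-1$) lies in $S_m$ for all large $n$. Fix such an $x$. If
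$m=d$ then $I_n\to1$. If $m=d-1$ then $I_n$ tends almost everywhere to the
indicator that $\ip{u_i}{\nu_x}>0$ for all $i$, and $\Psi_x$ is invariant
under reflecting any $u_i$ in $\Tan_x$. So in both cases $\int I_n\,d\Psi_x$
tends to $\theta_m^m$ times the total mass of $\Psi_x$. By \eqref{e:lambda}
and \eqref{e:vac}, it remains to show that
\begin{equation}\label{e:const}
\int_{\bbS^m}\one\{\kappa_x(\bu)>0\}\,\Delta_x(\bu)\,d\bu
=2^{-m}\,m!\,\omega_m\,\omega_{d-1}^m.
\end{equation}

We remove the indicator by changing signs, as in Wendel \cite{Wendel}. For
almost all $\bu$ the vectors $P_xu_i$ form a basis of $\Tan_x$, and
$-P_x\xi=\sum_i\alpha_iP_xu_i$ with all $\alpha_i\neq0$. Using the numbers
$\ip{v}{u_i}$ as coordinates for $v\in\Tan_x$, we see that $\kappa_x(\bu)>0$
if and only if all $\alpha_i>0$. This holds for exactly one of the $2^m$ lists
$(\pm u_1,\ldots,\pm u_m)$, and these all have the same $\Delta_x$. So the
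indicator contributes the factor $2^{-m}$.

If $P$ is an orthogonal projection of rank $j$, then
$2\omega_{j-1}\int_\bbS\|Pu\|\,du=2\omega_{d-1}\,j\omega_j$. Indeed, both sides
equal the integral of $|\ip{u}{v}|$ over $u\in\bbS$ and unit vectors $v$ in
the range of $P$. By Gram-Schmidt, $\Delta_x(\bu)=\prod_i\|P^{(i)}u_i\|$
almost everywhere, where $P^{(i)}$ is a projection of rank $m-i+1$ determined
by $u_1,\ldots,u_{i-1}$. Integrating over $u_m,\ldots,u_1$ in turn gives
\[
\int_{\bbS^m}\Delta_x(\bu)\,d\bu
=\prod_{j=1}^m\frac{\omega_{d-1}\,j\omega_j}{\omega_{j-1}}
=m!\,\omega_m\,\omega_{d-1}^m,
\]
and \eqref{e:const} follows.
\end{proof}

A \emph{rival} of a pit $x\in S_m$ is a point $y\in V\cap S_m$ with
$0<\|y-x\|\leq R$ and $\ip{y-x}{\xi}\leq0$. The next lemma takes the place of
a second moment calculation.

\begin{lemm}[Pits rarely have rivals]\label{l:rival}
The number $N'$ of pits having a rival satisfies $\E[N']\to0$.
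\end{lemm}

\begin{proof}
Fix $(x,\bu,\bs)$ with $\kappa:=\kappa_x(\bu)>0$ and with $x\in S_m$ for all
large $n$. By \eqref{e:palm} and dominated convergence, it suffices to show
that, conditionally on $x\in V$, the probability that $x$ has a rival in
$\eta\cup\{B_1,\ldots,B_m\}$ tends to zero. The conditioning affects only the
grains containing $x$. Fix $\gamma\in(0,1)$ with $\gamma<\kappa\min_is_i$.

\emph{Rivals within distance $\gamma r$.}
The number of grains containing $x$ is Poisson with mean $M(x)\to\infty$,
conditioned to be less than $k$. So it equals $k-1$ with probability tending
to $1$. Given their number, each of these grains fails to contain
$B(x,\gamma r)$ with probability at most
$C\gamma r/(\delta M(x))\leq C\gamma$, by Lemma \ref{l:mass}(a) and (d). Thus,
with probability at least $1-C\gamma-o(1)$, the ball $B(x,\gamma r)$ is
contained in $k-1$ grains of $\eta$.

The $B_i$ supply the $k$th. Indeed, let $y\in S_m$ with
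$0<\|y-x\|\leq\gamma r$ and $\ip{y-x}{\xi}\leq0$. The direction of $y-x$ is
within $Cr$ of a unit vector in $\Tan_x$ (by \eqref{e:graph} if $m=d-1$). Once
$Cr<\kappa/2$, the definition of $\kappa$ therefore gives an $i$ with
$\ip{y-x}{u_i}\geq\kappa\|y-x\|/2$. Then $y\in B_i$, because
\[
\|y-x-rs_iu_i\|^2-(rs_i)^2\leq\|y-x\|\,\big(\|y-x\|-\kappa rs_i\big)<0.
\]
So a rival within distance $\gamma r$ exists with probability at most
$C\gamma+o(1)$.

\emph{More distant rivals.}
Let $y\in S_m$ with $\gamma r\leq\|y-x\|\leq R$, and put $y':=x+P_x(y-x)$.
Then $\|y-y'\|\leq KR^2=o(\delta)$. The grains containing $y$ but not $x$ have
mass
\[
\theta_m\,n\int_{(0,\sigma]}|B(y',rs)\setminus B(x,rs)|\,\mu(ds)+o(1),
\]
uniformly in $y$. For $m=d$ this is exact. For $m=d-1$, replace $y$ by $y'$
using Lemma \ref{l:mass}(a), replace $A$ by $H_x$ using \eqref{e:flat}, and
note that $\partial H_x$ passes through both $x$ and $y'$. Since
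$\|y'-x\|\geq\gamma r/2$, scaling by $r$ shows that this mass is at least
$c_\gamma\ell$, with $c_\gamma>0$ independent of $n$ and $y$.

By Lemma \ref{l:mass}(a), the grains that contain $B(y,\delta)$ but not $x$
therefore have mass at least $c_\gamma\ell-C$. They are unaffected by the
conditioning. Arguing as for \eqref{e:net} and summing over a net of such $y$,
we find that a rival at distance at least $\gamma r$ exists with probability
at most $\ell^Ce^{-c_\gamma\ell}$. Let $n\to\infty$ and then
$\gamma\downarrow0$.
\end{proof}

\subsection{Completion of the proof}\label{ss:end}

\begin{proof}[Proof of Proposition \ref{p:main}]
Pits belong to $V$, so Lemmas \ref{l:layer} and \ref{l:lowest} give
$\Pr[V=\emptyset]=\Pr[N=0]+o(1)$. By Lemma \ref{l:trunc} it remains to show
that $\Pr[N=0]\to e^{-\Lambda}$.

Partition $\R^d$ into a grid of half-open cubes of side $3\sigma r$, and let
$Q_1,\ldots,Q_J$ be those meeting $A$. Write $i\sim j$ if $i\neq j$ and the
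closures of $Q_i$ and $Q_j$ meet. Let $E_i$ be the event that $Q_i$ contains a
pit, and put $p_i:=\Pr[E_i]$. By \eqref{e:palm} and \eqref{e:vac},
$\max_ip_i\leq CR^{d-1}\to0$.

Two pits in the same or adjacent cubes are within distance $R$ of each other,
so they lie in the same $S_m$ and one is a rival of the other. Hence
\[
N-N'\leq\sum_i\one_{E_i}\leq N,\qquad
\sum_{j<i,\ j\sim i}\one_{E_i\cap E_j}\leq3^dN'.
\]
By Lemmas \ref{l:mean} and \ref{l:rival} we obtain $\sum_ip_i\to\Lambda$, and
therefore
\[
\prod_i(1-p_i)\to e^{-\Lambda},\qquad
\zeta:=\sum_{j<i,\ j\sim i}\big(\Pr[E_i\cap E_j]+p_ip_j\big)\to0.
\]

We finish by checking that $|\Pr[N=0]-\prod_i(1-p_i)|\leq\zeta$, an elementary
bound of the type in \cite{AGG}. The event $E_i$ is determined by the grains
centred within distance $\sigma r$ of $Q_i$, so it is independent of the
family $\{E_j:j\neq i,\ j\not\sim i\}$. Put $F_i:=\bigcap_{j\leq i}E_j^c$ and
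$D_i:=\big(\bigcap_{j<i,\,j\not\sim i}E_j^c\big)\setminus F_{i-1}$. Then $E_i$
is independent of the disjoint union $D_i\cup F_{i-1}$, so
\[
\Pr[F_i]-(1-p_i)\Pr[F_{i-1}]
=p_i\Pr[F_{i-1}]-\Pr[E_i\cap F_{i-1}]
=\Pr[E_i\cap D_i]-p_i\Pr[D_i].
\]
Since $D_i\subset\bigcup_{j<i,\,j\sim i}E_j$, the absolute values of these
differences sum to at most $\zeta$. As $F_J=\{N=0\}$, the bound follows by
telescoping.
\end{proof}

\appendix

\section{Agreement with the constants of Penrose and Higgs}\label{a:const}

The constants in \cite{PH} are expressed through
\[
c_j:=\frac1{j!}\Big(\frac{\sqrt\pi\,\Gamma(1+j/2)}{\Gamma((j+1)/2)}\Big)^{j-1}
=\frac1{j!}\Big(\frac{\pi\omega_{j-1}}{\omega_j}\Big)^{j-1}.
\]
The duplication formula for $\Gamma$ says that
$j!\,\omega_j\omega_{j-1}=2^j\pi^{j-1}$. Hence
$c_j=\omega_j^{2-j}(\omega_{j-1}/2)^j$, and so
\[
c_{d-1}\,\omega_{d-1}^{2d-3}\,\omega_{d-2}^{1-d}=2^{1-d}\,\omega_{d-1}^d.
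\]
In \cite{PH}, $c'_d$ and $c_{d,k}$ are defined as the left side of this
identity multiplied by
\[
d^{1-d}\Big(\frac{(d-1)^d}{2\omega_d^d}\Big)^{(d-1)/(d+1)}
\qquad\text{and}\qquad
\frac{\omega_d^{2-d-1/d}\,2^{-1+1/d}\,(1-1/d)^{d+k-3+1/d}}{(k-1)!}
\]
respectively. Substituting the right side gives \eqref{e:cd} and
\eqref{e:cdk}.

\begin{thebibliography}{99}

\bibitem{Aldous}
D.~Aldous.
\newblock {\em Probability Approximations via the Poisson Clumping Heuristic}.
\newblock Springer, New York, 1989.

\bibitem{AGG}
R.~Arratia, L.~Goldstein and L.~Gordon.
\newblock Two moments suffice for Poisson approximations: the Chen-Stein
method.
\newblock {\em Annals of Probability}, 17:9--25, 1989.

\bibitem{Chiu}
S.N. Chiu.
\newblock Limit theorems for the time of completion of Johnson-Mehl
tessellations.
\newblock {\em Advances in Applied Probability}, 27:889--910, 1995.

\bibitem{Federer}
H.~Federer.
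\newblock {\em Geometric Measure Theory}.
\newblock Springer, Berlin, 1969.

\bibitem{Hall}
P.~Hall.
\newblock Distribution of size, structure and number of vacant regions in a
high-intensity mosaic.
\newblock {\em Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte
Gebiete}, 70:237--261, 1985.

\bibitem{Janson}
S.~Janson.
\newblock Random coverings in several dimensions.
\newblock {\em Acta Mathematica}, 156:83--118, 1986.

\bibitem{LP}
G.~Last and M.~Penrose.
\newblock {\em Lectures on the Poisson Process}.
\newblock Cambridge University Press, Cambridge, 2017.

\bibitem{P23}
M.D. Penrose.
\newblock Random Euclidean coverage from within.
\newblock {\em Probability Theory and Related Fields}, 185:747--814, 2023.

\bibitem{PH}
M.D. Penrose and F.~Higgs.
\newblock Random coverage from within with variable radii, and Johnson-Mehl
cover times.
\newblock arXiv:2405.17687.

\bibitem{PYrate}
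M.D. Penrose and X.~Yang.
\newblock On the rate of convergence in the Hall-Janson coverage theorem.
\newblock arXiv:2405.16461.

\bibitem{PYman}
M.D. Penrose and X.~Yang.
\newblock Random coverage of a manifold with boundary.
\newblock arXiv:2509.19278.

\bibitem{RB}
Y.~Reani and O.~Bobrowski.
\newblock Sharp phase transitions for $k$-fold coverage using Morse theory.
\newblock arXiv:2510.20329.

\bibitem{Wendel}
J.G. Wendel.
\newblock A problem in geometric probability.
\newblock {\em Mathematica Scandinavica}, 11:109--111, 1962.

\end{thebibliography}

\end{document}
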